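\documentclass[12pt]{amsart}
\usepackage[top=25mm,bottom=20mm,left=20mm,right=20mm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Spectral Heat Content for L\'evy Processes in Open Sets with Cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the contribution of the cracks of an open set in $\R^d$ to the small-time asymptotics of the spectral heat content of a L\'evy process. For every process of bounded variation, a rectifiable crack contributes the flux of the drift through it. For processes of unbounded variation, it contributes the expected Lebesgue measure of the range of the normal projection of the process. We prove this for all such processes when the cracks are flat, which includes the case $d=1$. For rectifiable cracks we prove it for a class that contains every isotropic process and many non-symmetric ones. We also show that the formula is false in full generality: it fails for a symmetric process and a circular crack.
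\end{abstract}

\maketitle

\section{Introduction}

Given a L\'evy process $\X=(X_t)_{t\ge0}$ in $\R^d$ and a nonempty open set $\Omega$ of finite Lebesgue measure, let $\tau_\Omega$ be the first exit time from $\Omega$. The spectral heat content and the heat loss are
$$
Q_\Omega(t)=\int_\Omega\PP_x(\tau_\Omega>t)\ud x,\qquad L_\Omega(t)=|\Omega|-Q_\Omega(t).
$$
By the \emph{crack set} of $\Omega$ we mean
$$
K=\{x\notin\Omega:\ \Omega\text{ has Lebesgue density }1\text{ at }x\}.
$$
It contains the slits of $\Omega$ and the walls between adjacent components. Since $|K|=0$, it has no effect on the perimeter or on the regular heat content $H_\Omega(t)=\int_\Omega\PP_x(X_t\in\Omega)\ud x$. It does affect $Q_\Omega$, and the size of the effect depends on how often the process jumps over it.

The asymptotics of $L_\Omega$ were found in \cite{BD} for Brownian motion in smooth sets, and in \cite{Val} for symmetric stable processes in an interval. Our starting point is the paper of Grzywny, Park and Song \cite{GPS}. For symmetric processes in $\R$ whose exponent is regularly varying of index $\alpha\in(1,2]$, they showed that the common endpoints of adjacent components enter the leading term with their own constant \cite[Theorem 10]{GPS}. They also treated the Cauchy process. For processes of bounded variation in $\R^d$ they found the leading term up to a quantity, left undetermined, which comes from paths that exit $\Omega$ on $\partial\Omega$ and return \cite[Theorem 5]{GPS}.

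Later work in dimension $d\ge2$ covers isotropic stable processes \cite{PS}, isotropic processes with regularly varying exponent \cite{KP}, symmetric processes with a lower scaling condition \cite{LP}, and general isotropic processes \cite{Sar}. The exact asymptotics in these papers concern $C^{1,1}$ sets, for which $K=\emptyset$. Self-similar boundaries of dimension greater than $d-1$ are studied in \cite{PX}.

Our aim is to compute the contribution of $K$ in every dimension, without symmetry or regular variation. For a unit vector $n$ put
$$
m_n(t)=\EE\Big[1\wedge\sup_{s\le t}n\cdot X_s\Big],\qquad
\kappa_n(t)=\EE\big|\{n\cdot X_s:s\le t\}\big|,\qquad
\mu(t)=\EE\Big[1\wedge\sup_{s\le t}|X_s|\Big].
$$
Let $\HH$ be the $(d-1)$-dimensional Hausdorff measure, $\partial^*\Omega$ the reduced boundary and $n=n(x)$ the unit normal, directed outwards on $\partial^*\Omega$. For processes of unbounded variation the formula in question is
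\begin{equation}\label{eq:main}
L_\Omega(t)=\int_{\partial^*\Omega}m_n(t)\ud\HH+\int_K\kappa_n(t)\ud\HH+o(\mu(t)),\qquad t\to0.
\end{equation}
The first integral is the one in \cite{LP}. The second is the subject of this paper.

Section \ref{sec:prelim} collects the tools. In Section \ref{sec:bv} we evaluate the undetermined term of \cite{GPS} for every process of bounded variation and every rectifiable $K$ (Theorem \ref{thm:bv}). Section \ref{sec:uv} contains our main result, Theorem \ref{thm:main}. Under a Minkowski content condition on $\Omega$, it gives \eqref{eq:main} for all processes of unbounded variation if the cracks are flat, and for curved cracks if the exponent oscillates slowly. The key step is an asymptotic formula for the L\'evy sausage of a rectifiable set (Theorem \ref{thm:sausage}). In Section \ref{sec:counter} we prove that curved cracks do require a hypothesis on the process, even when they are real analytic (Theorem \ref{thm:counter}). Section \ref{sec:ex} gives examples and explicit constants.

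\section{Preliminaries}\label{sec:prelim}

We write $\EE e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, denote the L\'evy measure by $\nu$, and put $\psi^*(r)=\sup_{|\xi|\le r}\re\psi(\xi)$. Since $\sqrt{\re\psi}$ is subadditive, $\psi^*(sr)\le4s^2\psi^*(r)$ for $s\ge1$. Constants $c,C$ and those implied by $\asymp$ depend only on $d$, $\X$ and $\Omega$. We set
$$
[F]_r=F+\overline B(0,r),\qquad \Omega_r=\{x\in\Omega:\operatorname{dist}(x,\Omega^c)\le r\}.
$$

A Borel set is \emph{rectifiable} if countably many $C^1$ hypersurfaces (points, if $d=1$) cover $\HH$-almost all of it. Its normal $n$ is then defined $\HH$-a.e.\ up to sign. A compact rectifiable set $F$ satisfies \cite[Proposition 2.101]{AFP}
\begin{equation}\label{eq:lowmink}
\liminf_{r\to0}|[F]_r|/(2r)\ge\HH(F).
\end{equation}
If $\Per(\Omega)<\infty$, then $\Per(\Omega)=\HH(\partial^*\Omega)$ and the Gauss--Green formula holds on $\partial^*\Omega$. Moreover, $\Omega$ has density $1/2$ on $\partial^*\Omega$ and density $0$ or $1$ at $\HH$-a.e.\ other point \cite[Theorems 3.59 and 3.61]{AFP}.

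Call a compact set $E\subset K$ \emph{thin} if $|[E]_r\setminus\Omega|=o(r)$. A compact subset of $K$ that lies in a $C^1$ hypersurface is covered by $O(r^{1-d})$ balls of radius $r$, so it is thin if the density ratios of $\Omega$ converge uniformly on it. By Egorov's theorem, every Borel subset of a rectifiable $K$ is therefore exhausted in measure by thin sets which are finite disjoint unions of compact pieces of $C^1$ hypersurfaces.

Let $R_t$ be the closure of $\{X_s:s\le t\}$ and $\rho_t=\sup_{s\le t}|X_s|$. For compact sets $R$ and $F$ define
$$
\Lambda(R)=|\Omega\cap(\Omega^c-R)|,\qquad V_F(t)=\EE|F-R_t|.
$$
By quasi-left continuity, $L_\Omega(t)=\EE\Lambda(R_t)$. Also $\kappa_n(t)=\EE|n\cdot R_t|$, since taking the closure adds only countably many points. We use Pruitt's estimate \cite{Pru} in the form \cite[Section 5.1]{BSW}
\begin{equation}\label{eq:pruitt}
\PP(\rho_t\ge a)\le Ct\sup_{|\xi|\le1/a}|\psi(\xi)|.
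\end{equation}

\begin{lemma}\label{lem:basic}
Let $F$ be compact and $\delta>0$.
\begin{enumerate}
\item[(a)] $\EE[|F-R_t|;\rho_t>\delta]$ and $\sup_n\EE[|n\cdot R_t|;\rho_t>\delta]$ are $O(t)$ as $t\to0$.
\item[(b)] $V_F$ and $\kappa_n$ are finite, nondecreasing and concave.
\item[(c)] If $\X$ has unbounded variation, then $t=o(\mu(t))$, and $\sup_n\kappa_n(t)\le3\mu(t)$ for small $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T_0=0$, $T_{j+1}=\inf\{s>T_j:|X_s-X_{T_j}|>\delta\}$ and $N=\max\{j:T_j\le t\}$. Then $R_t$ is covered by $N+1$ closed balls of radius $\delta$, and $\PP(N\ge j)\le\PP(\rho_t\ge\delta)^j$. By \eqref{eq:pruitt}, $\EE[N+1;N\ge1]=O(t)$.

(b) Let $R'$ be the closed range over $[s,s+t]$. As $\EE|F-R'|=V_F(t)$, we have
$$
V_F(s+t)=V_F(t)+\EE|(F-R_s)\setminus(F-R')|.
$$
The last term is at most $V_F(s)$ and is nonincreasing in $t$. With (a), this proves the claim for $V_F$. The function $\kappa_n$ is $V_{\{0\}}$ for the process $n\cdot\X$.

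(c) We have $\mu(t)/t\ge\EE\sum_{1\le j\le1/t}(1\wedge|X_{jt}-X_{(j-1)t}|)$. The sum tends to infinity a.s., so Fatou's lemma gives the first claim. The second follows from (a) and $|n\cdot R_t|\le2\rho_t$.
\end{proof}

For a nonnegative nondecreasing concave function $f$ let $f^\sharp(\lambda)=\lambda^2\int_0^\infty e^{-\lambda t}f(t)\ud t$. From $1_{\{s\ge1\}}f(t)\le f(st)\le(1+s)f(t)$ we get
\begin{equation}\label{eq:compare}
e^{-1}f(t)\le tf^\sharp(1/t)\le2f(t).
\end{equation}

\begin{lemma}\label{lem:tauber}
If $f,g$ are positive, nondecreasing and concave on $(0,\infty)$ and $f^\sharp(\lambda)/g^\sharp(\lambda)\to1$ as $\lambda\to\infty$, then $f(t)/g(t)\to1$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $t_j\to0$. By \eqref{eq:compare}, the concave functions $f(t_js)/g(t_j)$ and $g(t_js)/g(t_j)$ are bounded by a multiple of $1+s$. Along a subsequence they converge locally uniformly on $(0,\infty)$. By dominated convergence the two limits have the same Laplace transform, so they agree at $s=1$.
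\end{proof}

The number $\Cp_\lambda(F)=V_F^\sharp(\lambda)$ is the $\lambda$-capacity of $F$ \cite[Section II.2]{Ber}. Assume now that $\lambda\ge1$ and that the sector condition
\begin{equation}\label{eq:sector}
|\im\psi|\le C(1+\re\psi)
\end{equation}
holds. The Dirichlet form of $\X$ is $\mathcal E_\lambda(u,v)=(2\pi)^{-d}\int(\lambda+\psi)\hat u\,\overline{\hat v}\ud\xi$, where $\hat u(\xi)=\int e^{-i\xi\cdot x}u(x)\ud x$. Its domain $\mathcal F$ consists of the real functions $u\in L^2$ with
$$
\|u\|_\lambda^2=(2\pi)^{-d}\int(\lambda+\re\psi)|\hat u|^2\ud\xi<\infty,
$$
and $|\mathcal E_\lambda(u,v)|\le C\|u\|_\lambda\|v\|_\lambda$. A finite measure $\sigma$ has finite energy if its potential $U_\lambda\sigma$, whose Fourier transform is $\hat\sigma/(\lambda+\psi)$, belongs to $\mathcal F$.

Let $F$ be compact, let $v\in\mathcal F$ be continuous and equal to $1$ on $F$, and let $\sigma\ge0$ be a measure of finite energy on $F$. The co-equilibrium potential $e\in\mathcal F$ of $F$ satisfies $\|e\|_\lambda^2=\mathcal E_\lambda(v,e)=\Cp_\lambda(F)$ and $\mathcal E_\lambda(U_\lambda\sigma,e)=\sigma(F)$; see \cite[Chapters 2 and 3]{Osh}. Hence
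\begin{equation}\label{eq:cap}
|\Cp_\lambda(F)-\sigma(F)|\le C\|v-U_\lambda\sigma\|_\lambda\,\Cp_\lambda(F)^{1/2},\qquad
\sigma(F)^2\le C\|U_\lambda\sigma\|_\lambda^2\,\Cp_\lambda(F).
\end{equation}
Still under \eqref{eq:sector}, the capacity $c_\lambda(n)=\kappa_n^\sharp(\lambda)$ of a point for $n\cdot\X$ is given by \cite[Section II.5]{Ber}
\begin{equation}\label{eq:point}
\frac1{c_\lambda(n)}=\frac1{2\pi}\int_\R\re\frac1{\lambda+\psi(rn)}\ud r\in(0,\infty].
\end{equation}
Finally, Plancherel's theorem with the weight $e^{-|\xi|^2/T^2}$ shows that every finite measure $\sigma\ge0$ satisfies
\begin{equation}\label{eq:frostman}
\int_{|\xi|\le T}|\hat\sigma|^2\ud\xi\le CT^d\sigma(\R^d)\sup_x\sigma(B(x,1/T)).
\end{equation}

\section{Processes of bounded variation in $\R^d$}\label{sec:bv}

Here $X_t=bt+\sum_{s\le t}\Delta X_s$, and $v(t)=\sum_{s\le t}|\Delta X_s|$ is finite. The drift $b$ is $-\gamma_0$ in the notation of \cite{GPS}. We write $\Per_\X(\Omega)=\int_\Omega\nu(\Omega^c-x)\ud x$.

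\begin{theorem}\label{thm:bv}
Let $\X$ have bounded variation, and let $\Omega$ be an open set of finite measure and finite perimeter. Assume that $K$ is rectifiable, or that $b=0$ and $K$ is $\sigma$-finite for $\HH$. Then
$$
\lim_{t\to0}\frac{L_\Omega(t)}t=\sup_{t>0}\frac{L_\Omega(t)}t
=\Per_\X(\Omega)+\int_{\partial^*\Omega}(b\cdot n)^+\ud\HH+\int_K|b\cdot n|\ud\HH .
$$
The last integral may be infinite, and is read as $0$ when $b=0$.
\end{theorem}

Thus the undetermined term in \cite[Theorem 5]{GPS} converges to $\int_K|b\cdot n|\ud\HH$. Some hypothesis on $K$ is needed. For the complement of the ternary Cantor set in $(0,1)$ and a symmetric stable process of index slightly below $1$, the limit is infinite although $\Per_\X(\Omega)$ is finite \cite{PX}.

\begin{lemma}\label{lem:cross}
Fix a path of $\X$. If $\HH(E)=0$, or if $b=0$ and $E$ is $\sigma$-finite for $\HH$, then $|E-R_t|=0$. If $E$ is rectifiable, $b\ne0$ and $I\subset[0,t]$ is Borel, then
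$$
\int_{\R^d}\#\{(z,s)\in E\times I:z-X_s=x\}\ud x=|I|\int_E|b\cdot n|\ud\HH.
$$
\end{lemma}

\begin{proof}
Put $l(s)=|b|s+v(s)$, so that $|l(I)|=|b||I|$. Filling in the jumps by segments gives a $1$-Lipschitz curve $\gamma$ with $\gamma(l(s))=X_s$. If $b\neq0$, then $\gamma'=b/|b|$ a.e.\ on $l([0,t])$. Consider the Lipschitz map $(z,u)\mapsto z-\gamma(u)$ on $E\times l(I)$. Under the first two hypotheses this product has zero $d$-dimensional Hausdorff measure, hence so does its image. Under the third, the map has Jacobian $|b\cdot n|/|b|$, and we apply the area formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bv}]
For $u\in BV(\R^d)$ let
$$
J(u)=\frac12|b\cdot Du|(\R^d)+\frac12\int\|u(\cdot+y)-u\|_1\,\nu(\mathrm dy).
$$
This functional is finite, convex, translation invariant and lower semicontinuous in $L^1$. The number $J(1_\Omega)$ is the sum of the first two terms in the theorem.

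\emph{Upper bound.} We smooth $1_\Omega$, as is done for a lower bound in \cite{Sar}. Let $u_\eps$ be a radial mollification of $1_\Omega$. Take $\vartheta\in C^1[0,1]$ with $\vartheta=0$ on $[0,1/2]$, $\vartheta(1)=1$ and $0\le\vartheta'\le3$. Both $w_\eps=\vartheta(u_\eps)$ and $\tilde w_\eps=(3u_\eps-w_\eps)/2$ are nondecreasing functions of $u_\eps$, so
$$
J(w_\eps)+2J(\tilde w_\eps)=3J(u_\eps)\le3J(1_\Omega).
$$
Since $\tilde w_\eps\to1_\Omega$ in $L^1$, it follows that $\limsup J(w_\eps)\le J(1_\Omega)$. Along each path,
$$
\sup_{s\le t}\big(w_\eps(x)-w_\eps(x+X_s)\big)\le\int_0^t(b\cdot\nabla w_\eps)^-(x+X_s)\ud s+\sum_{s\le t}\big(w_\eps(x+X_s)-w_\eps(x+X_{s-})\big)^-.
$$
The right side, integrated in $x$, has expectation $tJ(w_\eps)$.

Now $w_\eps\to1$ on $\Omega$, and $w_\eps\to0$ on the set $Z$ where $\Omega$ has density $0$ or $1/2$. By Fatou's lemma, the paths that visit $Z$ by time $t$ contribute at most $tJ(1_\Omega)$ to $L_\Omega(t)$. The set $\Omega^c\setminus Z$ is the union of $K$ and an $\HH$-null set. By Lemma \ref{lem:cross}, the paths that visit it contribute at most $t\int_K|b\cdot n|\ud\HH$.

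\emph{Lower bound.} By \cite[Theorem 3]{CG}, $(|\Omega|-H_\Omega(t))/t\to J(1_\Omega)$. Also $L_\Omega(t)=|\Omega|-H_\Omega(t)+\EE|G_t|$, where
$$
G_t=\{x\in\Omega:\ x+X_t\in\Omega,\ x+R_t\not\subset\Omega\}.
$$
So we may assume $b\ne0$. Let $E$ be a thin finite disjoint union of compact pieces of $C^1$ hypersurfaces, with $b\cdot n\ne0$ on $E$. By compactness and transversality there is $\delta>0$ such that $|z-z'-sb|\ge2\delta|s|$ whenever $z,z'\in E$ and $|s|\le\delta$. For $t\le\delta$ let
$$
I_t=\{s\in[0,t]:\ v(s')-v(s)\le\delta(s'-s)\text{ for all }s'\in(s,t]\}.
$$
Since $v$ is a subordinator without drift, $v(t)=o(t)$ a.s.\ \cite[Proposition III.8]{Ber}. The weak type maximal inequality then gives $|I_t|\ge t-Cv(t)/\delta=t-o(t)$.

By the choice of $\delta$, the map $(z,s)\mapsto z-X_s$ is injective on $E\times I_t$. By Lemma \ref{lem:cross}, its image has measure $|I_t|\int_E|b\cdot n|\ud\HH$. For $x$ in this image, both $x$ and $x+X_t$ lie in $[E]_{|b|t+v(t)}$. As $E$ is thin, the image is contained in $G_t$ up to a set of measure $o(t)$. Fatou's lemma yields $\liminf\EE|G_t|/t\ge\int_E|b\cdot n|\ud\HH$. It remains to let $E$ exhaust $\{x\in K:b\cdot n\ne0\}$.
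\end{proof}

\section{Processes of unbounded variation in $\R^d$}\label{sec:uv}

Throughout this section $\X$ has unbounded variation. Our hypothesis on the set is
\begin{itemize}
\item[(M)] $K$ is rectifiable and $\displaystyle\limsup_{r\to0}|\Omega_r|/r\le\Per(\Omega)+2\HH(K)<\infty$.
\end{itemize}
For curved cracks we use one of two conditions on the process, slow oscillation or weak lower scaling.
\begin{itemize}
\item[(S)] For every $\eps>0$ there is $\delta>0$ such that $|\psi(\xi')-\psi(\xi)|\le\eps\re\psi(\xi)$ whenever $|\xi|\ge1/\delta$ and $|\xi'-\xi|\le\delta|\xi|$.
\item[(W$_\alpha$)] $\re\psi(\xi)\ge c\psi^*(|\xi|)$ for large $|\xi|$, and $\psi^*(sr)\ge cs^\alpha\psi^*(r)$ for $r,s\ge1$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\X$ be a L\'evy process of unbounded variation in $\R^d$, and let $\Omega$ be an open set of finite measure satisfying {\rm(M)}. Then
$$
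L_\Omega(t)=\int_{\partial^*\Omega}m_n(t)\ud\HH+\int_K\kappa_n(t)\ud\HH+o(\mu(t)),\qquad t\to0,
$$
in each of the following cases.
\begin{enumerate}
\item[(i)] $\HH$-a.e.\ point of $K$ has a neighborhood in which $\Omega^c$ is contained in a hyperplane.
\item[(ii)] $\X$ is isotropic or satisfies {\rm(S)}, and $\HH$-a.e.\ point of $K$ has a neighborhood in which $\Omega^c$ has Lebesgue measure zero.
\item[(iii)] $\X$ satisfies {\rm(W$_\alpha$)} for some $\alpha>1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The function $e\mapsto\int_{\partial^*\Omega}(n\cdot e)^+\ud\HH$ is continuous and positive on the unit sphere. Hence the first integral is at least $c\mu(t)$, and the ratio of $L_\Omega(t)$ to the sum of the two integrals tends to $1$.
\end{remark}

\begin{remark}\label{rem:M}
If $d=1$, then (M) says that $\Omega$ has finitely many components, and (i) is automatic.

For $d\geq2$, Villa \cite{Vil} proved (M) for bounded $\Omega$ in two situations. The first is that $\partial\Omega$ is a Lipschitz image of a bounded subset of $\R^{d-1}$. The second is that $\partial\Omega$ is rectifiable, has finite measure, and satisfies $\HH(\partial\Omega\cap B(x,r))\ge cr^{d-1}$ for $x\in\partial\Omega$ and $r<1$. For instance, the geometric hypotheses of (ii) hold if we remove from a bounded Lipschitz open set any compact subset of a finite union of Lipschitz graphs. Case (iii) allows every bounded planar open set whose boundary has finite length and finitely many components.
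\end{remark}

\subsection{Reduction to L\'evy sausages}

For compact $R\ni0$ let $h_R(n)=\max_{y\in R}n\cdot y$ and $I(R)=\int_{\partial^*\Omega}h_R(n)\ud\HH$. This functional is known to govern the volume gained under dilation by small multiples of a fixed finite or convex set \cite{KR,CLL}. We need an estimate that is uniform in $R$ and separates off the cracks.

\begin{lemma}\label{lem:geom}
Assume {\rm(M)}, and let $E$ be thin.
\begin{enumerate}
\item[(a)] $|[E]_r|=2r\HH(E)+o(r)$.
\item[(b)] Suppose that $0<\eta\le1/16$ and $\HH(K\setminus E)\le\eta$. Put $\theta=\eta^{1/(2d)}$. For all small $\rho$ and all compact $R$ with $0\in R\subset\overline B(0,\rho)$,
$$
|E-R|-\eta\rho\le\Lambda(R)-I(R)\le\big|(\Omega^c\cap[E]_{\theta\rho})-R\big|+C\sqrt\eta\,\rho.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=\Per(\Omega)$ and $D=\Omega\cap(\Omega^c-R)\subset\Omega_\rho$. All terms $o(\rho)$ below are uniform in $R$. We first show that for each fixed $M\ge4$,
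\begin{align}
|D\setminus[E]_{M\rho}|&\ge I(R)-o(\rho),\label{eq:g1}\\
|\Omega_{M\rho}\setminus(D\cup[E]_{M\rho})|&\ge(M-M^{-1})\rho P-I(R)-o(\rho).\label{eq:g2}
\end{align}
Let $\eps>0$. Since $E\cap\partial^*\Omega=\emptyset$, inner regularity provides finitely many unit vectors $n_i$ and nonnegative $\phi_i\in C_c^1(\R^d\setminus E)$ with $\sum\phi_i\le1$ and
$$
\int_{\partial^*\Omega}\Big(1-\sum_i\phi_i+\sum_i\phi_i|n-n_i|\Big)\ud\HH\le\eps.
$$
For small $\rho$ the $\phi_i$ vanish on $[E]_{M\rho}$. If $\Omega^c\subset A\subset\Omega^c\cup\Omega_\rho$ and $|y|\le M\rho$, then $|\Omega_\rho|\to0$ and the Gauss--Green formula give
\begin{equation}\label{eq:shift}
\int\phi_i(x)\big(1_A(x+y)-1_A(x)\big)\ud x=\int_A\big(\phi_i(x-y)-\phi_i(x)\big)\ud x=\int_{\partial^*\Omega}\phi_i\,y\cdot n\ud\HH+o(\rho).
\end{equation}

First take $A=\Omega^c$ and $y\in R$ with $y\cdot n_i=h_R(n_i)$. Then $1_A(x+y)-1_A(x)\le1_D(x)$. Summing over $i$ gives \eqref{eq:g1} up to an error $2\eps\rho$.

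Next take $A=\Omega^c-R$ and $y=((M-M^{-1})\rho-h_R(n_i))n_i$. Each point of $R+y$ has component along $n_i$ in $[0,(M-M^{-1})\rho]$ and orthogonal component of length at most $\rho$. Thus $R+y\subset\overline B(0,M\rho)$, and so $1_A(x+y)-1_A(x)\le1_{\Omega_{M\rho}\setminus D}(x)$. Summing \eqref{eq:shift} gives \eqref{eq:g2} up to an error $CM\eps\rho$. As $\eps$ is arbitrary, both claims follow.

With $R=\overline B(0,r)$, inequality \eqref{eq:g1} reads $|\Omega_r\setminus[E]_{Mr}|\ge rP-o(r)$. Apply this to $E\cup E'$, where $E'\subset K\setminus E$ is thin. By (M),
$$
|[E]_r|+|[E']_r|\le2r\HH(K)+o(r).
$$
Using \eqref{eq:lowmink} and letting $E'$ exhaust $K\setminus E$, we obtain (a). For $E$ as in (b) and every fixed $M\geq4$, it now follows that
\begin{equation}\label{eq:g3}
|\Omega_r\setminus[E]_r|\le(P+2\eta)r+o(r),\qquad
|(\Omega_r\cap[E]_{Mr})\setminus[E]_r|\le2\eta r+o(r).
\end{equation}

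The lower bound in (b) follows from \eqref{eq:g1}, because $E-R\subset[E]_\rho$ and $(E-R)\setminus D\subset[E]_\rho\setminus\Omega$. For the upper bound take $M=\eta^{-1/2}$. By \eqref{eq:g2} and \eqref{eq:g3},
$$
|D\setminus[E]_\rho|\le I(R)+(P+2)\sqrt\eta\,\rho+2\eta\rho+o(\rho).
$$
The set $D\cap[E]_\rho$ is covered by $(\Omega^c\cap[E]_{\theta\rho})-R$ and $[Z]_\rho$, where $Z=(\Omega^c\cap[E]_{2\rho})\setminus[E]_{\theta\rho}$. Let $r=\theta\rho/2$. Then $[Z]_r\subset[E]_{3\rho}\setminus[E]_r$ and $[Z]_r\cap\Omega\subset\Omega_r$. Thinness and \eqref{eq:g3} give $|[Z]_r|\le2\eta r+o(r)$. Considering a maximal $2r$-separated subset of $Z$, we find
$$
|[Z]_\rho|\le C\theta^{-d}|[Z]_r|\le C\sqrt\eta\,\rho+o(\rho).\qedhere
$$
\end{proof}

\subsection{The sausage of a rectifiable set}

For convex bodies with interior points and symmetric stable processes, the small-time behavior of $V_F$ is described in \cite{KL}. Here $F$ has no volume, and the gaps in the range matter.

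\begin{theorem}\label{thm:sausage}
Let $d\ge2$ and assume {\rm(S)}. Let $F$ be compact and rectifiable, with $0<\HH(F)<\infty$ and $|[F]_r|=2r\HH(F)+o(r)$. If $\int_1^\infty\mathrm dr/\psi^*(r)=\infty$, then $V_F$ and all $\kappa_n$ vanish identically. Otherwise
$$
V_F(t)=(1+o(1))\int_F\kappa_n(t)\ud\HH,\qquad t\to0.
$$
\end{theorem}

In this subsection we assume $d\ge2$ and (S). Applying (S) along chains of bounded length, we get $|\psi(\xi')-\psi(\xi)|\le C\re\psi(\xi)$ for large $|\xi|=|\xi'|$. The choice $\xi'=-\xi$ gives \eqref{eq:sector}. Every vector of length at most $|\xi|$ is a sum of two vectors of length $|\xi|$, so also $\psi^*(|\xi|)\le C\re\psi(\xi)$ for large $|\xi|$. Hence, for $\lambda\ge1$, the function $w=1/(\lambda+\psi)$ satisfies
$$
|w(\xi)|\asymp\re w(\xi)\asymp(\lambda+\psi^*(|\xi|))^{-1}.
$$
Put
$$
\Theta_k=\lambda+\psi^*(2^k),\qquad b_k=2^k/\Theta_k,\qquad \Sigma_\lambda=\sum_{k\ge0}b_k.
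$$
By \eqref{eq:point}, $1/c_\lambda(n)\asymp\Sigma_\lambda$. As $\lambda\to\infty$ we have $\lambda\Sigma_\lambda\to\infty$. If $\int_1^\infty\mathrm dr/\psi^*(r)<\infty$, then $\Sigma_\lambda\to0$; otherwise $\Sigma_\lambda=\infty$.

Without a scaling condition, arbitrarily many scales may contribute to $\Sigma_\lambda$. We therefore build an approximate equilibrium potential scale by scale, in the manner of trace and extension theorems for Besov spaces.

\begin{lemma}\label{lem:sum}
Suppose that finitely many functions $g_k\in C_c^\infty(\R^d)$ satisfy $\|g_k\|_2\le A_12^{-k/2}$ and $\|g_k\|_2+4^{-k}\|\Delta g_k\|_2\le A_22^{-k/2}$. Then
$$
\Big\|\sum b_kg_k\Big\|_\lambda^2\le CA_1A_2\sum b_k.
$$
\end{lemma}

\begin{proof}
We have $\lambda+\re\psi(\xi)\le4\Theta_k(1+4^{-k}|\xi|^2)$. So the scalar product of $g_k$ and $g_l$ associated with $\|\cdot\|_\lambda$ is at most $4A_1A_2\Theta_k2^{-(k+l)/2}$ in absolute value. Since $b_k\Theta_k=2^k$, the left side is at most $8A_1A_2\sum_lb_l\sum_{k\le l}2^{(k-l)/2}$.
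\end{proof}

Given a compact set $F$, let $\chi_r$ be a smooth function which equals $1$ on $F$, is supported in $[F]_r$, and satisfies $|\nabla^j\chi_r|\le Cr^{-j}$ for $j=0,1,2$.

\begin{lemma}\label{lem:crude}
Let $F$ be compact with $\limsup_{r\to0}|[F]_r|/(2r)<S$. If $\Sigma_\lambda=\infty$, then $\Cp_\lambda(F)=0$. Otherwise $\Cp_\lambda(F)\le CS/\Sigma_\lambda$ for large $\lambda$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:sum} applies to $g_k=\chi_{2^{-k}}$, $k\ge k_0(F)$, with $A_1=A_2=C\sqrt S$. Let $v=\sum_{k_0}^Nb_kg_k/\sum_{k_0}^Nb_k$. Then \eqref{eq:cap} with $\sigma=0$ gives $\Cp_\lambda(F)\le C\|v\|_\lambda^2\le CS/\sum_{k_0}^Nb_k$. Let $N\to\infty$, and note that $\sum_{k<k_0}b_k\le2^{k_0}/\lambda$.
\end{proof}

Call a compact set $F$ an \emph{$\eta$-plate with normal $n$ and area $S>0$} if it contains the graph of an $\eta$-Lipschitz function over a compact set $A\subset n^\perp$ with $\HH(A)=S$, and $\limsup_{r\to0}|[F]_r|/(2r)\le(1+\eta)S$.

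\begin{lemma}\label{lem:plate}
Suppose $\Sigma_\lambda<\infty$. For every small $\eps>0$ there is $\eta>0$ such that each $\eta$-plate $F$ with normal $n$ and area $S$ satisfies
$$
|\Cp_\lambda(F)-Sc_\lambda(n)|\le C\eps S/\Sigma_\lambda\quad\text{for all large }\lambda.
$$
\end{lemma}

\begin{proof}
Choose coordinates $x=(x',x_d)$ with $n=e_d$. Extend the function in the definition to an $\eta$-Lipschitz function $\gamma$ on $\R^{d-1}$. Let $\sigma$ be the image of Lebesgue measure on $A$ under $x'\mapsto(x',\gamma(x'))$. Then $\sigma(B(x,r))\le Cr^{d-1}$, and \eqref{eq:frostman} gives
\begin{equation}\label{eq:energy}
\int|w||\hat\sigma|^2\ud\xi\le CS\Sigma_\lambda.
\end{equation}
We take $\eta=\theta^2$, where $\theta\in(0,1)$ will depend only on $\eps$. The integer $k_0$ below is large in terms of $\eps$, $\theta$ and $F$, but does not depend on $\lambda$.

\emph{Step 1: smoothing the resolvent.} Let $\zeta\ge0$ be smooth, even and supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{k\in\mathbb Z}\zeta(2^{-k}\xi)=1$ for $\xi\ne0$. The functions $W_k(\xi)=\Theta_kw(2^k\xi)$ are bounded by $C$ on $\{1/4\le|\xi|\le4\}$. By (S) there is an even mollifier $\omega$, supported in $B(0,1/4)$ and depending only on $\eps$, such that $|W_k*\omega-W_k|\le C\eps$ on the support of $\zeta$ for all $k\ge k_0$ and $\lambda\ge1$.

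Define $\varphi_k$ by $\hat\varphi_k=\zeta\,(W_k*\omega)$. These functions are real and lie in a bounded subset of the Schwartz space that depends only on $\eps$. The function
$$
\tilde w(\xi)=\sum_{k\ge k_0}\Theta_k^{-1}\hat\varphi_k(2^{-k}\xi)
$$
satisfies $|\tilde w-w|\le C\eps|w|$ for $|\xi|\ge2^{k_0}$, and $|\tilde w-w|\le C/\lambda$ elsewhere. Put
$$
p_k(x)=2^{k(d-1)}\int\varphi_k(2^k(x-y))\,\sigma(\mathrm dy),\qquad
a_k=\int_{\R^{d-1}}\varphi_k(z,0)\ud z=\frac1{2\pi}\int_\R\hat\varphi_k(rn)\ud r.
$$
Then $|a_k|\leq C$ and $|\nabla^jp_k|\le C_\eps2^{jk}$ for $j=0,1,2$. The series $p=\sum_{k\ge k_0}b_kp_k$ converges uniformly, and $\hat p=\tilde w\hat\sigma$. The number $a=\sum_{k\ge k_0}b_ka_k$ equals $\frac1{2\pi}\int\tilde w(rn)\ud r$. By \eqref{eq:energy}, \eqref{eq:point} and $\lambda\Sigma_\lambda\to\infty$, for large $\lambda$,
\begin{equation}\label{eq:step1}
\|p-U_\lambda\sigma\|_\lambda^2\le C\eps^2S\Sigma_\lambda,\qquad|a-1/c_\lambda(n)|\le C\eps\Sigma_\lambda.
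\end{equation}
In particular $a\asymp\Sigma_\lambda$.

\emph{Step 2: $p_k$ is nearly constant near $F$.} Let $r_k=\theta2^{-k}$. For $x=(x',\gamma(x')+s)$ with $|s|\le r_k$,
$$
p_k(x)=\int_{\R^{d-1}}\varphi_k\big(z,\,2^k(s+\gamma(x')-\gamma(x'-2^{-k}z))\big)\,1_A(x'-2^{-k}z)\ud z.
$$
The last argument of $\varphi_k$ is at most $\theta+\eta|z|$ in absolute value. Hence
$$
|p_k(x)-a_k|\le C_\eps(\theta+f_k(x')),\qquad f_k(x')=\int_{\R^{d-1}}\frac{1_{A^c}(x'-2^{-k}z)}{(1+|z|)^d}\ud z.
$$
By continuity of translations in $L^1$, $\int_Af_k^2\to0$. The points $x$ with $x'\in A$ and $|s|\le r_k$ form a subset of $[F]_{r_k}$ of volume $2r_kS$. For $k\ge k_0$ the rest of $[F]_{r_k}$ has volume at most $3\theta^2r_kS$. Therefore
\begin{equation}\label{eq:step2}
\int_{[F]_{r_k}}(p_k-a_k)^2\ud x\le C_\eps\theta^2r_kS,\qquad k\ge k_0.
\end{equation}

\emph{Step 3: correction on $F$.} Let $g_k=\chi_{r_k}(p_k-a_k)$. By \eqref{eq:step2} and the Leibniz rule,
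$$
\|g_k\|_2\le C_\eps\theta(r_kS)^{1/2},\qquad
\|\Delta g_k\|_2\le C_\eps\big(\theta r_k^{-2}+2^kr_k^{-1}+4^k\big)(r_kS)^{1/2}.
$$
So Lemma \ref{lem:sum} applies with $A_1=C_\eps\theta^{3/2}\sqrt S$ and $A_2=C_\eps\theta^{-1/2}\sqrt S$. The series $g=\sum_{k\ge k_0}b_kg_k$ converges uniformly and in $\mathcal F$, and $\|g\|_\lambda^2\le C_\eps\theta S\Sigma_\lambda$. Fix $\theta$ so that $C_\eps\theta\le\eps^2$.

The function $v=(p-g)/a$ is continuous and equals $1$ on $F$. By \eqref{eq:step1}, $\|v-U_\lambda(\sigma/a)\|_\lambda^2\le C\eps^2S/a$. Now \eqref{eq:cap} gives
$$
|\Cp_\lambda(F)-S/a|\le C\eps(S/a)^{1/2}\Cp_\lambda(F)^{1/2}.
$$
Thus $|\Cp_\lambda(F)-S/a|\le C\eps S/a$, and the second part of \eqref{eq:step1} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sausage}]
If $\Sigma_\lambda=\infty$, use Lemma \ref{lem:crude} and \eqref{eq:point}. So assume $\Sigma_\lambda<\infty$. Every compact $F'\subset F$ satisfies $|[F']_r|=2r\HH(F')+o(r)$. This follows by applying \eqref{eq:lowmink} to $F'$ and to compact subsets of $F\setminus F'$.

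Given $\eps$, take $\eta\le\eps$ as in Lemma \ref{lem:plate}. By (S) and \eqref{eq:point}, we may decrease $\eta$ so that $|c_\lambda(n)-c_\lambda(n')|\le C\eps/\Sigma_\lambda$ for $|n-n'|\le\eta$ and large $\lambda$. Almost every $z\in F$ lies on a $C^1$ hypersurface which has density one at $z$ with respect to $\HH|_F$. For such $z$ and all small $r$, the set $F\cap\overline B(z,r)$ is an $\eta$-plate. By the Vitali--Besicovitch theorem,
$$
F=F_0\cup F_1\cup\dots\cup F_N,
$$
where $F_1,\dots,F_N$ are disjoint $\eta$-plates and $F_0$ is compact with $\HH(F_0)<\eps\HH(F)$.

Let $n_i$ and $S_i$ be the normal and area of $F_i$. We have $\HH(F_i)\le(1+\eta)S_i$, and $n$ is within $\eta$ of $\pm n_i$ a.e.\ on the graph contained in $F_i$. Lemmas \ref{lem:crude} and \ref{lem:plate} therefore give, for large $\lambda$,
$$
\Cp_\lambda(F_0)+\Big|\sum_{i\ge1}\Cp_\lambda(F_i)-\int_Fc_\lambda(n)\ud\HH\Big|\le C\eps\HH(F)/\Sigma_\lambda.
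$$
The sets $F_i-R_t$, $i\ge1$, are disjoint when $\rho_t$ is small. By Lemma \ref{lem:basic},
$$
\sum_{i\ge1}\Cp_\lambda(F_i)-O(1)\le\Cp_\lambda(F)\le\sum_{i\ge0}\Cp_\lambda(F_i).
$$
Since $c_\lambda(n)\asymp1/\Sigma_\lambda\to\infty$, we conclude that $\Cp_\lambda(F)/\int_Fc_\lambda(n)\ud\HH\to1$. Now apply Lemma \ref{lem:tauber}.
\end{proof}

\subsection{Spectral heat content}

We first check (S) for the processes in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:S}
Let $d\ge2$. Condition {\rm(S)} holds in each of these cases: {\rm(a)} $\X$ is isotropic; {\rm(b)} \eqref{eq:sector} holds and {\rm(W$_\alpha$)} holds with $\alpha>0$; {\rm(c)} {\rm(W$_\alpha$)} holds with $\alpha>1$.
\end{lemma}

\begin{proof}
(a) Here $\psi(\xi)=a|\xi|^2+\int j(|\xi||y|)\,\nu(\mathrm dy)$, where $j(s)$ is the average of $1-\cos(sz_1)$ over unit vectors $z$. The function $j$ is continuous and positive on $(0,\infty)$, with $j(s)\sim s^2/(2d)$ at $0$ and $j(\infty)=1$. Hence $j(us)/j(s)\to1$ as $u\to1$, uniformly in $s$.

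(b) The L\'evy--Khintchine formula and the Cauchy--Schwarz inequality give
$$
|\psi(\xi+\zeta)-\psi(\xi)|\le|\psi(\zeta)|+2\sqrt{\re\psi(\xi)\re\psi(\zeta)}.
$$
If $\delta$ is small, $|\xi|\ge1/\delta$ and $|\zeta|\le\delta|\xi|$, then $|\psi(\zeta)|\le C\psi^*(\delta|\xi|)\le C\delta^\alpha\re\psi(\xi)$.

(c) Split $\{|y|\le1\}$ into dyadic shells and use the standard bound $\int(1\wedge r^2|y|^2)\,\nu(\mathrm dy)\le C\psi^*(r)$. For $|\xi|\ge1$ this gives
$$
|\im\psi(\xi)|\le C|\xi|\sum_{1\le2^k\le2|\xi|}2^{-k}\psi^*(2^k)\le C\psi^*(|\xi|).
$$
So \eqref{eq:sector} holds and (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:M}, we may assume $d\ge2$ in cases (ii) and (iii). Then (S) holds in both, by Lemma \ref{lem:S}. Let $\eta$, $\theta$ and $E$ be as in Lemma \ref{lem:geom}(b), where we take $E=\emptyset$ if $\HH(K)=0$ and $\HH(E)>0$ otherwise. Apply that lemma to $R_t$ on the event $\{\rho_t\le\delta\}$, with $\delta\le1$ small. By \eqref{eq:pruitt} and Lemma \ref{lem:basic}, the complementary event contributes $O(t)=o(\mu(t))$. So for small $t$,
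\begin{equation}\label{eq:sandwich}
V_E(t)-2\eta\mu(t)\le L_\Omega(t)-\int_{\partial^*\Omega}m_n(t)\ud\HH\le Y(t)+C\sqrt\eta\,\mu(t),
\end{equation}
where $Y(t)=\EE[\,|(\Omega^c\cap[E]_{\theta\rho_t})-R_t|;\rho_t\le\delta\,]$. Note also that $\int_{K\setminus E}\kappa_n(t)\ud\HH\le3\eta\mu(t)$.

\emph{Cases (i) and (ii).} Take $E$ to be a finite disjoint union of compact sets, each lying in one of the open neighborhoods in the hypothesis. For small $\delta$ the set $F=\Omega^c\cap[E]_\delta$ is a thin subset of $K$ containing $E$, and $Y\le V_F$. Since $\eta$ is arbitrary, it suffices to show that
\begin{equation}\label{eq:VG}
V_G(t)=\int_G\kappa_n(t)\ud\HH+o(\mu(t))
\end{equation}
for $G=E$ and $G=F$. In case (ii) this follows from Lemma \ref{lem:geom}(a) and Theorem \ref{thm:sausage}.

In case (i), $G$ is a finite disjoint union of compact subsets of hyperplanes. By Lemma \ref{lem:basic}(a) we may assume that it lies in one hyperplane $\Pi$, with normal $n$. Slicing parallel to $\Pi$ gives
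$$
\HH(G)\,|n\cdot R_t|\le|G-R_t|\le\HH([G]_{\rho_t}\cap\Pi)\,|n\cdot R_t|.
$$
As $\HH([G]_r\cap\Pi)\to\HH(G)$ when $r\to0$, Lemma \ref{lem:basic} yields \eqref{eq:VG}.

\emph{Case (iii).} Take $E$ to be a finite disjoint union of graphs $E_i$ of $\theta$-Lipschitz functions over compact sets $A_i\subset n_i^\perp$. As in case (ii), \eqref{eq:VG} holds for $G=E$, so only $Y$ needs to be estimated.

Let $0\in R\subset\overline B(0,\rho)$. A line parallel to $n_i$ meets $[E_i]_{\theta\rho}-R$ only if it passes within $2\rho$ of $A_i$, and then the intersection lies in a translate of $-[n_i\cdot R]_{3\theta\rho}$. Since $n$ is within $\theta$ of $\pm n_i$ a.e.\ on $E_i$,
\begin{equation}\label{eq:fat}
|[E]_{\theta\rho}-R|\le\int_E\big|[n\cdot R]_{4\theta\rho}\big|\ud\HH+o(\rho).
\end{equation}

Let $\lambda=1/t$ and choose $\ell=\ell(t)$ with $\psi^*(1/\ell)=\lambda$. Put $\beta=(\alpha-1)/2\leq 1/2$. By (W$_\alpha$), for small $t$,
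$$
c_\lambda(n)\asymp\lambda\ell,\qquad\int_\R|r\ell|^\beta|w(rn)|\ud r\le\frac C{\lambda\ell}.
$$
Hence $\ell\asymp\kappa_n(t)\le3\mu(t)$ by \eqref{eq:compare}. By \eqref{eq:pruitt}, $\PP(\rho_t\ge a)\le C(\ell/a)^\alpha$ for $\ell\le a\le1$. Therefore
\begin{equation}\label{eq:tail}
\EE[\rho_t;\ \theta^{-1/2}\ell<\rho_t\le1]\le C\theta^\beta\mu(t).
\end{equation}

On the event $\{\rho_t\le\theta^{-1/2}\ell\}$ we have $4\theta\rho_t\le4\sqrt\theta\,\ell$. Let $T$ be the hitting time of $0$ by $n\cdot\X$, and put $\eps=\theta^{\beta/4}$. The function $\EE_xe^{-\lambda T}$ is a ratio of values of the resolvent density \cite[Section II.5]{Ber}. So for $|x|\le4\sqrt\theta\,\ell$,
$$
1-\EE_xe^{-\lambda T}=\frac{c_\lambda(n)}{2\pi}\int_\R(1-e^{irx})w(rn)\ud r\le C\eps^2.
$$
It follows that $\PP_x(T>\eps t)\le C\eps$. Apply the strong Markov property at the first entrance into $[-4\sqrt\theta\,\ell,4\sqrt\theta\,\ell]$, integrate over the starting point, and use concavity. This gives
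$$
(1-C\eps)\,\EE\big|[n\cdot R_t]_{4\sqrt\theta\ell}\big|\le\kappa_n((1+\eps)t)\le(1+\eps)\kappa_n(t).
$$
Together with \eqref{eq:fat} and \eqref{eq:tail}, we obtain
$$
Y(t)\le\int_E\kappa_n(t)\ud\HH+C\eps\mu(t)+o(\mu(t)).
$$
Insert this into \eqref{eq:sandwich} and let $\eta\to0$.
\end{proof}

\section{A Counterexample}\label{sec:counter}

In view of Theorems \ref{thm:bv} and \ref{thm:main}(i), one might expect \eqref{eq:main} for all processes of unbounded variation and all smooth cracks. This is false.

\begin{theorem}\label{thm:counter}
Let $\Gamma$ be the unit circle and $\Omega=B(0,2)\setminus\Gamma\subset\R^2$. There are a symmetric L\'evy process of unbounded variation and times $t_k\to0$ such that
$$
\int_\Gamma\kappa_n(t_k)\ud\HH=o(\mu(t_k)),\qquad L_\Omega(t_k)-\int_{\partial^*\Omega}m_n(t_k)\ud\HH\ge c\mu(t_k).
$$
\end{theorem}

The construction is a random analogue of the Venetian blind constructions of sets with prescribed projections \cite{Fal}. At time $t_k$ the range has small projections in all directions except a small but finely distributed set. The process moves along the circle and finds the points whose normals are exceptional.

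\begin{proof}
\emph{Step 1: the process.} Let
$$
\psi(\xi)=\sum_{j\ge1}\frac{N_js_j^2|P_j\xi|^2}{N_j+s_j^2|P_j\xi|^2},
$$
where the $P_j$ are orthogonal projections, $N_0=s_1=1$, $N_j\ge2N_{j-1}$ and $s_{j+1}\le s_j/2$. The $j$th term is the exponent of a symmetric compound Poisson process of rate $N_j$. It lies between $\frac12\min(N_j,s_j^2|P_j\xi|^2)$ and $\min(N_j,s_j^2|P_j\xi|^2)$. So the series converges locally uniformly and defines a symmetric L\'evy process. Write $a_j=1/(s_j\sqrt{N_{j-1}})$.

We choose the parameters in consecutive blocks $\{i_k\}\cup J_k$, with $i_1=1$. At the start of block $k$ the index $i=i_k$ and the numbers $N_{i-1}$, $s_i$ are known. Let $P_i$ be the identity, and put
$$
u_k=1/N_{i-1},\qquad\ell_k=s_i^2u_k,\qquad t_k=\ell_ku_k,\qquad\lambda_k=1/t_k.
$$
Choose an even integer $q\ge k/\ell_k$ and let $M=\lceil\exp(k^3q)\rceil$. Let $G_k\subset\Gamma$ consist of $q$ equally spaced arcs of length $1/(kq)$, and $G_k'$ of the concentric arcs of triple length. Both sets are symmetric about the origin. The set $J_k$ has one index $j$ for each $M$th root of unity outside $G_k'$. Let $v_j$ be a unit vector orthogonal to that root, and let $P_j$ project onto $\R v_j$. We prescribe
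$$
a_j=\frac{u_k}{k^2qM}\quad(j\in J_k),\qquad a_{i_{k+1}}=\frac{u_k}{(k+1)^3}.
$$
Finally, for $j=i_k,\dots,i_{k+1}-1$ in turn, take $N_j\ge\max(2N_{j-1},\lambda_k)$ so large that $s_{j+1}=1/(a_{j+1}\sqrt{N_j})\le s_j/(4M)$. Since $u_l\le a_{i_l}$,
\begin{equation}\label{eq:later}
\sum_{l>k}l\,u_l\le\sum_{l>k}l\,a_{i_l}\le u_k/k.
\end{equation}

From now on $k$ is large. Let $Z_k$ be the set of $z\in\Gamma$ with $|v_j\cdot z|<1/(M\log M)$ for some $j\in J_k$. Then $\HH(Z_k)\le Ck^{-3}$. For $z\in\Gamma$ we have
\begin{gather}
\sum_{j\in J_k}\frac{a_j}{|v_j\cdot z|}\le
\begin{cases}Cu_k/k,&z\in G_k,\\ Cku_k,&z\notin Z_k,\end{cases}\label{eq:c1}\\
\sum_{j\in J_k}\frac{a_j}{|v_j\cdot z|+1/M}\ge cku_k,\qquad z\notin G_k'.\label{eq:c2}
\end{gather}
Indeed, on $G_k$ each $|v_j\cdot z|$ is at least $c/(kq)$. Off $Z_k$, comparison with the harmonic series gives $\sum|v_j\cdot z|^{-1}\le CM\log M$. A point $z\notin G_k'$ is an endpoint of an arc of length $1/q$ outside $G_k'$, and the roots on this arc give $\sum(|v_j\cdot z|+1/M)^{-1}\ge cM\log M$.

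\emph{Step 2: the circle is hit.} We show that $V_\Gamma(t_k)\ge c\ell_k$. Write $i=i_k$. Given $\xi$, consider the first $j\ge i$ with $s_j^2|P_j\xi|^2\le N_j$. If $j=i$, then $\psi(\xi)\ge\frac12s_i^2|\xi|^2$. Otherwise $\psi(\xi)\ge\frac12(N_{j-1}+s_j^2|P_j\xi|^2)$. Since $s_i^2=\lambda_k\ell_k^2$,
\begin{equation}\label{eq:series}
\frac1{\lambda_k+\psi(\xi)}\le\frac{2t_k}{1+\ell_k^2|\xi|^2}+\sum_{j>i}\frac2{N_{j-1}+s_j^2|P_j\xi|^2}.
\end{equation}
Let $\sigma$ be $k$ times arc length on $G_k\setminus\bigcup_{l>k}Z_l$. Its mass lies in $[1/2,1]$, and
$$
\sigma(B(x,r))\le C\min(kr,r+1/q)\le C\big(r+\sqrt{r\ell_k}\big).
$$
We integrate \eqref{eq:series} against $|\hat\sigma|^2$. By \eqref{eq:frostman} and a dyadic decomposition, the first term gives at most $Ct_k/\ell_k=Cu_k$. In the same way, using $\sigma(B(x,r))\le Ckr$, the term with $j=i_l$, $l>k$, gives at most $Cka_{i_l}$.

For $j\in J_l$, $l\ge k$, apply Plancherel's theorem in the variable orthogonal to $v_j$. A line parallel to $v_j$ meets $\Gamma$ at most twice, so
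$$
\int\frac{|\hat\sigma(\xi)|^2}{N_{j-1}+s_j^2(v_j\cdot\xi)^2}\ud\xi\le Cka_j\int\frac{\sigma(\mathrm dz)}{|v_j\cdot z|}.
$$
By \eqref{eq:later} and \eqref{eq:c1}, these bounds add up to $\|U_{\lambda_k}\sigma\|_{\lambda_k}^2\le Cu_k$. Now \eqref{eq:cap} and \eqref{eq:compare} give $V_\Gamma(t_k)\ge ct_k/u_k=c\ell_k$.

In particular $\X$ has unbounded variation. Otherwise its drift would vanish by symmetry, and Lemma \ref{lem:cross} would give $V_\Gamma=0$.

\emph{Step 3: most tangent lines are rarely hit.} Let $z\in\Gamma\setminus G_k'$. For $j\in J_k$ put
$$
r_j=\frac{\sqrt{N_{j-1}}}{s_j(|v_j\cdot z|+1/M)}.
$$
Because $s_{j+1}\le s_j/(4M)$, the intervals $(r_j/2,r_j)$ are disjoint, and for $0<r<r_j$,
$$
\lambda_k+\psi(rz)\le\lambda_k+\sum_{l<j}N_l+r^2s_j^2(v_j\cdot z)^2+r^2\sum_{l>j}s_l^2\le CN_{j-1}.
$$
By \eqref{eq:point} and \eqref{eq:c2}, $1/c_{\lambda_k}(z)\ge c\sum_{j\in J_k}r_j/N_{j-1}\ge cku_k$. Thus $\kappa_z(t_k)\le C\ell_k/k$ by \eqref{eq:compare}.

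\emph{Step 4: conclusion.} The components with $j<i$ make a jump before $t_k$ with probability at most $2N_{i-1}t_k=2\ell_k$. The remaining components add up to a martingale whose second moment at $t_k$ is at most $Cs_i^2t_k=C\ell_k^2$. By Doob's inequality, $\mu(t_k)\le C\ell_k$. Conversely, $c\ell_k\le V_\Gamma(t_k)\le C\mu(t_k)$ by Lemma \ref{lem:basic} and $|[\Gamma]_r|\le Cr$ for $r\le1$.

Since $\HH(G_k')=3/k$ and $\kappa_z\le3\mu$, Step 3 gives $\int_\Gamma\kappa_n(t_k)\ud\HH\le C\mu(t_k)/k$. The second assertion follows from Step 2 and the lower bound in \eqref{eq:sandwich}, which holds for every process of unbounded variation, with $E=\Gamma$ and $\eta$ small.
\end{proof}

We have not characterized the processes for which \eqref{eq:main} holds for all smooth cracks. For example, when $d\ge2$, degenerate stable processes and $1$-stable processes that are not strictly stable are covered only by case (i) of Theorem \ref{thm:main}.

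\section{Examples}\label{sec:ex}

\noindent 1. \textbf{Arbitrary processes of unbounded variation in $\R$.}

Suppose first that $\Omega$ has finitely many components. Let $2A=\Per(\Omega)$, and let $B$ be the number of common endpoints of adjacent components. For $R\ni0$ of small diameter, $\Lambda(R)=A(h_R(1)+h_R(-1))+B|R|$. So \eqref{eq:main} holds with a better remainder:
$$
L_\Omega(t)=A\big(m_1(t)+m_{-1}(t)\big)+B\kappa_1(t)+O(t).
$$

If $\Omega$ has infinitely many components, then $\kappa_1(t)=o(L_\Omega(t))$. Indeed, $\Lambda(R)\ge|\Omega\setminus(\Omega-y)|$ for $y\in R$, and $|\Omega\setminus(\Omega-y)|/|y|\to\Per(\Omega)/2$ as $y\to0$ \cite{Gal}. Hence $\liminf L_\Omega/\mu\ge\Per(\Omega)/2$, which settles the case of infinite perimeter. Otherwise $\Omega\cup K$ is a finite union of intervals and $K$ is infinite. Then $L_\Omega(t)\ge N\kappa_1(t)-O(t)$ for every $N$, while $t=o(L_\Omega(t))$.

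Together with the next example, these two statements contain \cite[Theorem 10]{GPS}.

\medskip
\noindent 2. \textbf{Isotropic processes.}

Here $m_n=m$ and $\kappa_n=\kappa$ do not depend on $n$. For every isotropic process of unbounded variation and every $\Omega$ as in Theorem \ref{thm:main}(ii),
$$
L_\Omega(t)\sim\Per(\Omega)\,m(t)+\HH(K)\,\kappa(t).
$$

Suppose in addition that $\psi$, as a function of $|\xi|$, is regularly varying at infinity with index $\alpha\in(1,2]$. Let $\psi^{-1}$ be the generalized inverse of $\psi^*$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, case (iii) applies, and \eqref{eq:point} gives $c_\lambda\sim\alpha\sin(\pi/\alpha)\lambda/\psi^{-1}(\lambda)$. Karamata's Tauberian theorem yields
$$
\psi^{-1}(1/t)\,\kappa(t)\to\frac{\alpha\sin(\pi/\alpha)}{\Gamma(1+1/\alpha)}.
$$
By \cite[Lemma 14]{GPS}, $\psi^{-1}(1/t)m(t)$ tends to the expected supremum on $[0,1]$ of the stable process with exponent $|\xi|^\alpha$. By Spitzer's identity this equals $\frac\alpha\pi\Gamma(1-1/\alpha)$. Thus, for every $d\geq1$ and every $\Omega$ satisfying (M),
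$$
\lim_{t\to0}\psi^{-1}(1/t)\,L_\Omega(t)=\frac\alpha\pi\,\Gamma\Big(1-\frac1\alpha\Big)\Big(\Per(\Omega)+\alpha\sin^2\Big(\frac\pi\alpha\Big)\HH(K)\Big).
$$
The weight of a crack is $2$ at $\alpha=2$, where both sides count in full, and tends to $0$ as $\alpha\downarrow1$.

\medskip
\noindent 3. \textbf{Non-symmetric processes.}

Condition (W$_\alpha$) involves only $\re\psi$. It holds with $\alpha=2$ for every process with a nondegenerate Gaussian part, whatever its jumps and drift. It also holds for every $\alpha$-stable process with $\alpha>1$ whose spectral measure is not carried by a proper subspace, including those with independent or one-sided coordinates. For all these processes \eqref{eq:main} holds whenever $\Omega$ satisfies (M).

\begin{thebibliography}{99}

\bibitem{Val} L.~Acu\~na Valverde. On the one dimensional spectral heat content for stable processes. {\em J. Math. Anal. Appl.}, \textbf{441} (2016), 11--24.

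\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. {\em Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{BD} M.~van den Berg and E.~B. Davies. Heat flow out of regions in $\R^m$. {\em Math. Z.}, \textbf{202} (1989), 463--482.

\bibitem{Ber} J.~Bertoin. {\em L\'evy processes}. Cambridge University Press, 1996.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. {\em Regular variation}. Cambridge University Press, 1987.

\bibitem{BSW} B.~B\"ottcher, R.~Schilling, and J.~Wang. {\em L\'evy matters III}. Lecture Notes in Math. 2099, Springer, 2013.

\bibitem{CLL} A.~Chambolle, S.~Lisini, and L.~Lussardi. A remark on the anisotropic outer Minkowski content. {\em Adv. Calc. Var.}, \textbf{7} (2014), 241--266.

\bibitem{CG} W.~Cygan and T.~Grzywny. Heat content for convolution semigroups. {\em J. Math. Anal. Appl.}, \textbf{446} (2017), 1393--1414.

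\bibitem{Fal} K.~J. Falconer. Sets with prescribed projections and Nikodym sets. {\em Proc. London Math. Soc.}, \textbf{53} (1986), 48--64.

\bibitem{Gal} B.~Galerne. Computation of the perimeter of measurable sets via their covariogram. Applications to random sets. {\em Image Anal. Stereol.}, \textbf{30} (2011), 39--51.

\bibitem{GPS} T.~Grzywny, H.~Park, and R.~Song. Spectral heat content for L\'evy processes. {\em Math. Nachr.}, \textbf{292} (2019), 805--825. Results are numbered here as in arXiv:1705.09463.

\bibitem{KL} J.~Kampf and G.~Last. On the convex hull of symmetric stable processes. arXiv:1004.1534.

\bibitem{KR} M.~Kiderlen and J.~Rataj. Dilation volumes of sets of finite perimeter. arXiv:1708.09191.

\bibitem{KP} K.~Kobayashi and H.~Park. A unified approach to the small-time behavior of the spectral heat content for isotropic L\'evy processes. arXiv:2306.11690.

\bibitem{LP} J.~Lee and H.~Park. Dichotomy in the small-time asymptotics of spectral heat content for L\'evy processes. arXiv:2502.08110.

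\bibitem{Osh} Y.~Oshima. {\em Semi-Dirichlet forms and Markov processes}. De Gruyter, 2013.

\bibitem{PS} H.~Park and R.~Song. Spectral heat content for $\alpha$-stable processes in $C^{1,1}$ open sets. {\em Electron. J. Probab.}, \textbf{27} (2022). arXiv:2007.02815.

\bibitem{PX} H.~Park and Y.~Xiao. Small-time heat decay for stable processes on fractal drums. arXiv:2603.15323.

\bibitem{Pru} W.~E. Pruitt. The growth of random walks and L\'evy processes. {\em Ann. Probab.}, \textbf{9} (1981), 948--956.

\bibitem{Sar} R.~Sarkar. Small time asymptotics of spectral heat content of isotropic processes. arXiv:2512.08595.

\bibitem{Vil} E.~Villa. On the outer Minkowski content of sets. {\em Ann. Mat. Pura Appl.}, \textbf{188} (2009), 619--630.

\end{thebibliography}

\end{document}
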